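\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ko}{\mathfrak K_1}
\newcommand{\Kt}{\mathfrak K_2}
\newcommand{\hKo}{\widehat{\mathfrak K}_1}
\newcommand{\hKt}{\widehat{\mathfrak K}_2}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dw}{\,\mathrm d\omega}
\renewcommand{\Re}{\operatorname{Re}}

\title[Relaxation limit of nonlocal JMGT equations]{A Laplace-domain criterion for the relaxation limit of multi-term nonlocal Jordan--Moore--Gibson--Thompson equations}
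\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan--Moore--Gibson--Thompson equations with two memory kernels describe nonlinear sound in media with anomalous heat conduction. Kaltenbacher and Nikoli\'c proved that they are solvable for small data, uniformly in the relaxation time, and that the solutions converge weakly as this time vanishes. Their hypotheses tie the kernels to each other and to the nonlinearity. We work instead with one lower bound for the Laplace symbol. It yields uniform well-posedness and strong convergence, with the exact rate, on the whole lifespan of the limiting solution. The data may be large, and the nonlinearity may be of Westervelt, Blackstock, or Kuznetsov type. We characterize the pairs of dissipative kernels that satisfy the bound. All nonnegative, nonincreasing, convex kernels do, whatever their relative singularity, but dissipativity alone does not prevent ill-posedness. For Abel kernels we find the exact range of orders in which the result holds.
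\end{abstract}
\maketitle

\section{Introduction}
The Jordan--Moore--Gibson--Thompson (JMGT) equations \cite{Jordan} model nonlinear sound when the heat flux responds to the temperature gradient with a delay $\tau>0$. Fractional flux laws \cite{CM} lead to time-fractional versions of these models \cite{KN22}. Kaltenbacher and Nikoli\'c \cite{KN} embedded them in the two-kernel family
\begin{equation}\label{eq}
\tau^a\Ko*u_{ttt}+\fa u_{tt}-c^2\fb\Delta u-\tau^ac^2\Ko*\Delta u_t-\delta\Kt*\Delta u_{tt}+\cN=0 .
\end{equation}
Here $*$ is the Laplace convolution in time, $a,c,\delta>0$, and $\fa,\fb,\cN$ depend on $u$. Since $\tau$ is small in practice, one wants to know for which kernels \eqref{eq} is well posed uniformly in $\tau$ and is approximated by
\begin{equation}\label{eq0}
\fa u_{tt}-c^2\fb\Delta u-\delta\Kt*\Delta u_{tt}+\cN=0 .
\end{equation}

The answer in \cite{KN} is obtained by energy methods. It gives weak convergence for small data under several alternative sets of assumptions. One requires the combined kernel $\tau^ac^2\,1*\Ko+\delta\Kt$ to be coercive. The others require a cross-coercivity of the two kernels and $u_{tt}(0)=0$. If, in that setting, $\Kt$ is less singular than $\Ko$, the analysis further needs $\fa\equiv1$, excludes gradient nonlinearities, and leaves uniqueness open.

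Our aim is to remove these case distinctions. We call a pair of kernels \emph{admissible} if it satisfies the Laplace-domain conditions of Section~\ref{sec:kernels}, and we prove the following.
\begin{itemize}
\item For every admissible pair and all nonlinearities considered in \cite{KN}, the problem is locally well posed uniformly in $\tau$, for non-degenerate data of any size (Theorem~\ref{thm:wp}). The solutions converge strongly on every interval on which \eqref{eq0} has a non-degenerate solution. The error in $H^1(\Omega\times(0,T))$ is of exact order $\tau^a$, apart from one explicit exceptional case (Theorem~\ref{thm:limit}).
\item If each kernel is dissipative by itself, admissibility is equivalent to a lower bound on the \emph{modulus} of the transformed combined kernel, whereas coercivity concerns its real part (Theorem~\ref{thm:char}). This bound is necessary for the basic linear estimate of \cite{KN}. It is automatic for monotone convex kernels, with no relation between $\Ko$ and $\Kt$ (Corollary~\ref{cor:examples}).
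\item The bound cannot be dropped: there are dissipative kernels for which even the linear equation is ill posed for every $\tau>0$ (Theorem~\ref{thm:ill}).
\item Let $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $g_0=\delta_0$. For $(\Ko,\Kt)=(g_{\alpha_1},g_{\alpha_2})$ with $\alpha_1\in[0,1)$ and $\alpha_2\in[0,2)$, our conclusions hold if and only if $\alpha_2\le1+\alpha_1$ (Proposition~\ref{prop:Abel} and Theorem~\ref{thm:ill}).
\end{itemize}
Table~\ref{tab} shows what this means for the models of \cite{KN22}.

\begin{table}[h]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|m{6.1cm}|l|}\hline
Equation & $(\Ko,\Kt)$ & Restrictions in \cite[Table 1]{KN}, besides small data & This work\\\hline\hline
JMGT & $(\delta_0,1)$ & none & covered\\\hline
fJMGT I & $(g_{1-\alpha},g_\alpha)$ & $u_{tt}(0)=0$; for $\alpha\ge\frac12$ also $\fa\equiv1$, type (WB), existence only & $0<\alpha<1$\\\hline
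fJMGT II & $(g_{1-\alpha},g_{2-\alpha})$ & not covered & $0<\alpha<1$\\\hline
fJMGT III & $(\delta_0,g_\alpha)$ & $\alpha>\frac12$ & $0<\alpha<1$\\\hline
fJMGT & $(g_{1-\alpha},1)$ & $\alpha\ge\frac12$, $u_{tt}(0)=0$, $\fa\equiv1$, type (WB), existence only & $0<\alpha<1$\\\hline
\end{tabular}
\medskip
\caption{In every row, Theorems~\ref{thm:wp} and~\ref{thm:limit} give uniqueness and strong convergence for large data and both types of nonlinearity.}\label{tab}
\end{table}

Several other works are close to ours. The limit for the third-order equation was studied in \cite{KN19}, and strong convergence with rates was proved in \cite{BCL} under a smallness condition. For $\Kt=1$ and small data, Nikoli\'c \cite{N} obtains uniform well-posedness and convergence rates when $\Ko$ has a square integrable resolvent, with rougher data than ours in the Westervelt case. We adopt from \cite{N} the grouping of the $\tau$-dependent terms around $u_{tt}-c^2\Delta u$. Meliani \cite{M} treats linear equations with $\Kt=\mathfrak r*\Ko$ and $\mathfrak r$ of positive type, including the second Compte--Metzler law, and obtains rates in weak norms. See \cite{K} for a recent survey. Laplace-domain methods for Volterra equations are classical \cite{GLS,Pruss}, and maximal regularity was used for the Westervelt equation in \cite{MW}.

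Our results have three limitations. We take the kernels to be given on the whole half-line. Our solution spaces are larger than those of \cite[Section 3]{KN}, so uniqueness holds in a wider class but the uniform bounds are in weaker norms. Outside the Abel family, we do not claim that every non-admissible pair leads to an ill-posed problem.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:kernels} discusses admissibility. Section~\ref{sec:linear} contains the linear estimates and Section~\ref{sec:nonlinear} the nonlinear theory. The counterexamples are in Section~\ref{sec:ill}.

\section{The nonlocal acoustic problem}\label{sec:setting}
\subsection{Equations under consideration}
Let $\Omega\subset\R^d$, $d\le3$, be bounded and smooth. Let $\tau\in[0,\bar\tau]$ and write $\eps=\tau^a$. We supplement \eqref{eq} with
\begin{equation}\label{data}
u|_{\partial\Omega}=0,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2).
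\end{equation}
As in \cite{KN}, the nonlinearity is of Westervelt--Blackstock or of Kuznetsov--Blackstock type. We label the two cases by $j\in\{0,1\}$:
\begin{alignat*}{4}
&\text{(WB)},\ j=0:\qquad&\fa&=1+2k_1u,\quad&\fb&=1-2k_2u,\quad&\cN&=2k_3u_t^2,\\
&\text{(KB)},\ j=1:\qquad&\fa&=1+2k_1u_t,\quad&\fb&=1-2k_2u_t,\quad&\cN&=2k_3\nabla u\cdot\nabla u_t,
\end{alignat*}
with $k_1,k_2,k_3\in\R$. In both cases we write $\fa(u)$ for the coefficient generated by $u$. We call $u$ \emph{non-degenerate} on $[0,T]$ if $\fa(u)>0$ on $\overline\Omega\times[0,T]$. No sign condition on $\fb$ is needed.

\subsection{Regularity of the kernels}
Each kernel is either $\delta_0$ or a real function with $e^{-\gamma_0t}\mathfrak K_i\in L^1(0,\infty)$, where $\gamma_0\ge0$ is fixed. A hat denotes the Laplace transform, and $s=\sigma+i\omega$. Thus $\hKo$ and $\hKt$ are bounded and analytic for $\sigma>\gamma_0$.

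\subsection{Notation and concept of solution}
Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $\lambda_n$ and orthonormal eigenfunctions $e_n$. We write $f_n=(f,e_n)$, $V_r=D(A^{r/2})$ for $r\in\R$, and $H^r=H^r(\Omega)$. Fix $\eta\in(0,\frac1{48}]$, which may be arbitrarily small, and set
\[
\rho=\tfrac12+\eta,\qquad\theta=\tfrac12-2\eta .
\]
The data satisfy
\begin{equation}\label{dataspace}
u_0,u_1\in U_j,\quad u_2\in V_{j+1},\qquad\text{where }U_0=V_2,\quad U_1=H^{2+\rho}\cap V_1 .
\end{equation}
The solution spaces are
\begin{align*}
Y_0(T)={}&H^2(0,T;V_0)\cap L^2(0,T;V_2)\cap C([0,T];V_{1+\rho}),\\
Y_1(T)={}&H^2(0,T;V_1)\cap H^1(0,T;V_2)\cap C^1([0,T];V_{1+\rho})\\
&\cap C([0,T];H^{2+\rho})\cap H^\theta(0,T;H^{2+\rho}).
\end{align*}
We collect the quadratic terms in $R(u)=(1-\fa)u_{tt}+c^2(1-\fb)Au-\cN$ and put
\[
z=u_{tt}+c^2Au,\qquad z_0=u_2+c^2Au_0 .
\]
A \emph{solution} of \eqref{eq}, \eqref{data} on $(0,T)$ is a function $u\in Y_j(T)$ with $(u,u_t)(0)=(u_0,u_1)$ that satisfies the time-integrated equation
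\begin{equation}\label{int}
\eps\Ko*(z-z_0)+1*\bigl(z+\delta\Kt*Au_{tt}-R(u)\bigr)=0\quad\text{in }L^2(0,T;V_{-2}).
\end{equation}
For $\tau=0$ this is \eqref{eq0}, and $u_2$ drops out. For $\tau>0$ it amounts to reading $\Ko*u_{ttt}$ as $(\Ko*(u_{tt}-u_2))_t$. If $\tilde{\mathfrak K}*\Ko=1$ for some $\tilde{\mathfrak K}\in L^2(0,T)$, as in \cite[Section 3]{KN}, then \eqref{int} expresses $z-z_0$ as a convolution of two $L^2$ functions. In that case $u_{tt}\in C([0,T];V_{-2})$ and $u_{tt}(0)=u_2$.

\subsection{Strategy}
We estimate the linear constant-coefficient problem on a line $\sigma=\gamma$ far to the right. Plancherel's theorem alone just fails to bound $\fa(u)$ and $\nabla u$ pointwise. The missing fraction of a derivative comes from the fact that the symbol has a bounded argument (Lemma~\ref{lem:gain}). The coefficient $\fa$ is then frozen on short time intervals, and all other terms become small as $\gamma$ grows. A contraction around the limiting solution finishes the proof.

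\subsection{Auxiliary results}
We use the following standard facts; see \cite{LM}. We have $V_r=H^r$ for $0\le r<\frac12$, while for $\frac12<r\le2$ the space $V_r$ consists of the $H^r$ functions with zero trace. Moreover,
\[
H^{1/2}\subset L^3,\qquad H^1\subset L^6,\qquad L^{6/5}\subset V_{-1},\qquad H^{1+\rho}\subset C(\overline\Omega)\cap W^{1,q}\ \text{ for some }q>3 .
\]
Multiplication by an element of $H^{1+\rho}$ is therefore bounded on $V_{\pm1}$ and on $H^r$ for $0\le r\le1$. By density of smooth functions in $H^\rho$, we also have $V_{1+\rho}\cdot H^\rho\subset V_\rho$.

Let $\gamma\ge1$, $r\ge0$, and let $H$ be a Hilbert space. We denote by $\cH^r(H)$ the space of $f:\R\to H$ that vanish for $t<0$ and satisfy $e^{-\gamma t}f\in H^r(\R;H)$, with
\[
\|f\|_{\cH^r(H)}^2=\frac1{2\pi}\int|s|^{2r}\|\hat f(s)\|_H^2\dw .
\]
Integrals in $\omega$ are always taken along $s=\gamma+i\omega$. We denote by $\cC(H)$ the space of $f$ that vanish for $t\le0$ and satisfy $e^{-\gamma t}f\in C_0(\R;H)$, with the weighted supremum norm. By Fourier inversion,
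\begin{equation}\label{inv}
\|f\|_{\cC(H)}\le\int\|\hat f\|_H\dw,\qquad
\|f\|_{\cC(V_r)}^2\le\sum_n\lambda_n^r\Bigl(\int|\hat f_n|\dw\Bigr)^2 ,
\end{equation}
and finiteness of a right-hand side implies membership in the space. An operator is \emph{causal} if it preserves vanishing on $(-\infty,t)$ for every $t$. By the Paley--Wiener theorem, a bounded analytic operator-valued function on $\sigma\ge\gamma$ is the symbol of a bounded causal operator on $\cH^r(H)$.

Let $Z=\cH^\theta(H^\rho)\cap\cC(H^\rho)$. We define Banach spaces $X_j$, each with a weaker norm $[\,\cdot\,]_j$, by
\begin{alignat*}{2}
[w]_0&=\|w\|_{\cH^1(V_1)}+\|w\|_{\cH^0(V_2)}+\|w\|_{\cC(V_{1+\rho})},\qquad&
\|w\|_{X_0}&=\|w\|_{\cH^2(V_0)}+[w]_0,\\
[w]_1&=\|w_t\|_{\cC(V_{1+\rho})},&
\|w\|_{X_1}&=[w_t]_0+\|Aw\|_Z .
\end{alignat*}
Let $X_j(t)$ be the space of restrictions to $(0,t)$, with the quotient norm $\|\cdot\|_t$. By elliptic regularity and higher-order reflection in time,
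\[
X_j(t)=\{w\in Y_j(t):w(0)=w_t(0)=0\},
\]
with equivalent norms for fixed $\gamma$ and $t$. A bounded causal operator on $X_j$ acts on each $X_j(t)$ with no larger norm. Finally, translations are strongly continuous on $X_j$. Hence, if $w\in X_j$ vanishes up to time $t_0\ge0$, then
\begin{equation}\label{shift}
\|w\|_{t_0+h}\le\|w-w(\cdot-h)\|_{X_j}\to0\quad\text{as }h\searrow0,
\end{equation}
uniformly on compact sets of such $w$.

\section{Admissible pairs of kernels}\label{sec:kernels}
\noindent\emph{Assumptions on the two kernels.} Replacing $\fa$ by a constant $m$, $\fb$ by $1$, and $A$ by $\lambda$ gives the symbol
\[
P_\tau(s,\lambda,m)=(m+\eps s\hKo)s^2+\lambda Q_\tau(s),\qquad
Q_\tau(s)=c^2+\eps c^2s\hKo+\delta s^2\hKt .
\]
The pair $(\Ko,\Kt)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(K1)] $\Re(s\hKo(s))\ge0$ for $\sigma>\gamma_0$.
\item[(K2)] $\liminf_{\sigma\to\infty}\sigma^{2-\beta}\hKt(\sigma)>0$ for some $\beta\in(0,1]$.
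\item[(K3)] For every compact interval $I\subset(0,\infty)$ there is $\kappa>0$ with the following property. For every $M\ge1$ there are $\gamma_M>\gamma_0$ and $\tau_M\in(0,\bar\tau]$ such that
\[
|P_\tau(s,\lambda,m)|\ge\kappa|s|^2+M\lambda\qquad(\sigma\ge\gamma_M,\ 0\le\tau\le\tau_M,\ \lambda\ge0,\ m\in I).
\]
\end{itemize}
The pair is \emph{fully admissible} if one can always take $\tau_M=\bar\tau$. Since $M$ is arbitrary, (K3) does not change if $P_\tau$ is replaced by $P_\tau^\circ=P_\tau-c^2\lambda$. We also write $Q_\tau^\circ=Q_\tau-c^2$. Then $Q^\circ_\tau/s^2$ is the transform of the combined kernel $\tau^ac^2\,1*\Ko+\delta\Kt$.

\subsection{How to verify admissibility for dissipative kernels}
We call the kernels \emph{dissipative} if
\begin{equation}\label{diss}
\Re(s\hKo)\ge0\quad\text{and}\quad\Re\hKt\ge0\quad\text{for }\sigma>\gamma_0,\qquad\Kt\ne0 .
\end{equation}
These are the Laplace forms of the sign conditions placed on the individual kernels throughout \cite{KN}. For a nonnegative harmonic function $h$ on $\sigma>\gamma_0$, Harnack's inequality gives
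\begin{equation}\label{harnack}
h(s)\ge h(\gamma_0+1)\,\frac{\sigma}{8|s|^2}\qquad(\sigma\ge2\gamma_0+1).
\end{equation}
Under \eqref{diss} we have $\hKt(\gamma_0+1)>0$, by the minimum principle and because $\hKt$ is real on the real axis. Hence $\Re\hKt\ge\kappa_0\sigma/|s|^2$ for some $\kappa_0>0$ and all $\sigma\ge2\gamma_0+1$.

\begin{theorem}\label{thm:char}
A pair of dissipative kernels is admissible if and only if
\begin{equation}\label{crit}
\inf\{|Q_\tau(s)|:\ \sigma\ge\gamma,\ 0\le\tau\le\tau_0\}\to\infty\quad\text{as }\gamma\to\infty,\ \tau_0\searrow0 .
\end{equation}
It is fully admissible if, for some $\kappa_1>0$,
\begin{equation}\label{critfull}
|Q_\tau(s)|\ge\kappa_1\sigma\quad\text{for all }\tau\in[0,\bar\tau]\text{ and all sufficiently large }\sigma .
\end{equation}
In both cases one may take $\beta=1$.
\end{theorem}

\begin{proof}
Dividing (K3) by $\lambda$ and letting $\lambda\to\infty$ gives \eqref{crit}. Conversely, (K1) and (K2) with $\beta=1$ follow from \eqref{diss} and \eqref{harnack}, so only (K3) needs proof. Set
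\[
p_\tau=P^\circ_\tau/s^2=m+\eps s\hKo+\lambda\bigl(\delta\hKt+\eps c^2\hKo/s\bigr).
\]
If $\Ko=\delta_0$, then $\Re p_\tau\ge m+\delta\kappa_0\lambda\sigma/|s|^2$, and the pair is fully admissible. So let $\Ko$ be a function. Then $\sup_\omega|\hKo(\sigma+i\omega)|\to0$ as $\sigma\to\infty$.

Put $\zeta=c^2\lambda/|s|^2$. The identity $s^2+|s|^2=2\sigma s$ gives
\[
p_\tau=m+\eps(1-\zeta)s\hKo+\delta\lambda\hKt+2\eps\sigma\zeta\hKo .
\]
For $\zeta\le1$, taking real parts yields
\begin{equation}\label{zone1}
|P^\circ_\tau|\ge m|s|^2+\lambda\bigl\{\delta\kappa_0\sigma-2c^2\eps\sigma|\hKo|\bigr\}.
\end{equation}
For $\zeta\ge1$, define $\tau'\in[0,\tau]$ by $(\tau')^a=\eps(1-1/\zeta)$. The same identity gives
\[
p_\tau=m+2\eps\sigma\hKo+\lambda s^{-2}Q^\circ_{\tau'}(s).
\]
Since now $|s|^2\le c^2\lambda$, we obtain
\begin{equation}\label{zone2}
|P^\circ_\tau|\ge m|s|^2+\lambda\bigl\{|Q^\circ_{\tau'}(s)|-2c^2m-2c^2\eps\sigma|\hKo|\bigr\}.
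\end{equation}
Given $I$ and $M$, we can make both expressions in braces at least $2M$ on one line $\sigma=\gamma$, for all $\tau\le\tau_0$. Under \eqref{crit}, we first choose $\gamma$ and $\tau_0$ so that $\gamma$ and the infimum are large, and then decrease $\tau_0$ to make $\eps\gamma$ small. Under \eqref{critfull}, we take $\tau_0=\bar\tau$ and $\gamma$ large.

It remains to pass from the line to the half-plane. Fix $\lambda$ and $m$. We have
\[
\Re p_\tau\ge m-\eps c^2\lambda|\hKo|/|s| .
\]
Thus $|p_\tau|\ge m/2$ for large $|s|$, uniformly in $\tau$, and $p_0$ has no zeros. No $p_\tau$ with $\tau\le\tau_0$ vanishes on $\sigma=\gamma$. By the argument principle and continuity in $\tau$, none vanishes in $\sigma\ge\gamma$. The functions $s^2/P^\circ_\tau$ and $\lambda/P^\circ_\tau$ are therefore bounded and analytic there, and so are bounded by their suprema on the line. This gives $|P_\tau^\circ|\ge\max\{m|s|^2,2M\lambda\}$, which implies (K3) with $\kappa=\frac12\min I$.
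\end{proof}

\begin{remark}[Necessity for the energy estimate]
Consider the linear equation with zero data and a time-independent source $f\in L^2$. An estimate as in \cite[Proposition 3.1]{KN}, with a constant that grows at most exponentially in $T$, gives $\|\Delta u_t(t)\|_{L^2}\le Ce^{Ct}\|f\|_{L^2}$ uniformly in $\tau$. For $f=e_n$, the transform of $(Au_t,e_n)$ is $\lambda_n/P_\tau(s,\lambda_n,1)$. Hence $|P_\tau(s,\lambda_n,1)|\ge\lambda_n(\sigma-C)/C$ for large $\sigma$, and $n\to\infty$ yields \eqref{critfull}. Dissipative kernels are therefore fully admissible whenever such an estimate holds, however it is proved.
\end{remark}

\begin{corollary}\label{cor:examples}
A dissipative pair is fully admissible in cases \textup{(a)} and \textup{(b)}, and admissible in case \textup{(c)}:
\begin{itemize}
\item[(a)] $\Re(Q_\tau^\circ/s^2)\ge0$ for $\sigma>\gamma_0$ and all $\tau$, which holds in particular if $\Ko=\delta_0$;
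\item[(b)] $\hKo/(s\hKt)\to0$ as $\sigma\to\infty$, uniformly in $\omega$;
\item[(c)] $\Re(\hKt\overline{\hKo})\ge\kappa_2|s|^{-2}$ for some $\kappa_2>0$ and all large $\sigma$.
\end{itemize}
In particular, suppose that $\Ko$ is $\delta_0$ or is nonnegative and nonincreasing, and that $\Kt\neq0$ is $\delta_0$ or is nonnegative, nonincreasing, and convex. Then the pair is fully admissible.
\end{corollary}

\begin{proof}
In case (a), apply \eqref{harnack} to $\Re(Q^\circ_\tau/s^2)$, whose value at $\gamma_0+1$ is at least $\delta\hKt(\gamma_0+1)$. In case (b), $|Q^\circ_\tau|\ge\frac\delta2|s^2\hKt|\ge\frac\delta2\kappa_0\sigma$ for large $\sigma$. Both give \eqref{critfull}. In case (c) we may assume $\Ko\ne\delta_0$, and then
\[
|Q_\tau^\circ|\ge|s|^2|\hKo|\,\Re\bigl(\delta\hKt/\hKo+\eps c^2/s\bigr)\ge\delta\kappa_2/|\hKo|\to\infty .
\]
For a nonnegative nonincreasing kernel $\mathfrak K$ and the measure $\nu=-\mathrm d\mathfrak K\ge0$, we have
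\[
s\widehat{\mathfrak K}(s)=\mathfrak K(\infty)+\int_0^\infty(1-e^{-st})\,\mathrm d\nu(t).
\]
Hence $\Re(s\widehat{\mathfrak K})\ge0$ for $\sigma>0$, and $\Re(s\widehat{\mathfrak K})\ge\widehat{\mathfrak K}(1)$ for $\sigma\ge1$. If $\mathfrak K$ is also convex, then $\Re\widehat{\mathfrak K}\ge0$; see \cite[Chapter 16]{GLS}. The pair in the last assertion is thus dissipative, and it satisfies (a) if $\Ko=\delta_0$ and (b) otherwise.
\end{proof}

Case (a) corresponds to assumption $(\mathcal A_3)$ of \cite{KN}. Cases (b) and (c) cover the Laplace-domain analogues of Case I and of Case II (with $p\ge2$) there.

\subsection{Abel kernels}
The kernel $g_{\alpha_2}$ with $\alpha_2>1$ violates \eqref{diss}, so it needs a separate argument.

\begin{proposition}\label{prop:Abel}
Let $0\le\alpha_1<1$ and $0\le\alpha_2\le1+\alpha_1$. Then $(g_{\alpha_1},g_{\alpha_2})$ is admissible. It is fully admissible if $\alpha_2\le1$ or $\alpha_2<1+\alpha_1$.
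\end{proposition}

\begin{proof}
Corollary~\ref{cor:examples} covers $\alpha_2\le1$. Otherwise put $p=1-\alpha_1$ and $q=2-\alpha_2$, so that $0<p\le q<1$. Conditions (K1) and (K2) hold with $\beta=q$, and
\[
P^\circ_\tau=ms^2+\eps s^{2+p}+\delta\lambda s^q+\eps c^2\lambda s^p .
\]
If $p<q$, the first three terms lie in a sector of opening at most $(2+p-q)\pi/2<\pi$. The modulus of their sum is then at least a fixed multiple of $m|s|^2+\delta\lambda|s|^q$. The last term is $o(\lambda|s|^q)$ as $\sigma\to\infty$, and (K3) follows with $\tau_M=\bar\tau$.

If $p=q$, the real part of $P^\circ_\tau/s^{1+p}=ms^{1-p}+\eps s+\lambda(\delta+\eps c^2)/s$ gives $|P^\circ_\tau|\ge m\sin(p\pi/2)|s|^2$. Consequently,
\[
\delta\lambda|s|^p\le|P^\circ_\tau|+(m+\eps|s|^p)|s|^2\le C(1+\eps|s|^p)|P^\circ_\tau| .
\]
Thus $\delta\lambda\le C(\sigma^{-p}+\eps)|P^\circ_\tau|$, and (K3) follows again.
\end{proof}

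\section{Uniform estimates for the linearized problem}\label{sec:linear}
In this section and the next, the kernels are admissible and $\eta\le\beta/48$. Fix a compact interval $I\subset(0,\infty)$ containing $1$. We may assume that $\gamma_M\ge\gamma_1\ge1$, that $\tau_M\le\tau_1$, and that $\sigma^{2-\beta}\hKt(\sigma)$ has a positive lower bound on $[\gamma_1,\infty)$. Given $M\ge1$, we take $\gamma=\gamma_M$ and $\tau\le\tau_M$. The constants hidden in $\lesssim$ do not depend on $\tau$, $M$, $\gamma$, or $\lambda$.

\subsection{Constant coefficients}
Write $P=P(s,\lambda)=P_\tau(s,\lambda,1)$ and
\[
\mu_\lambda=\lambda/P,\qquad\mu_\infty=1/Q_\tau=\lim_{\lambda\to\infty}\mu_\lambda .
\]
Let $G_\tau$ be the causal operator with symbol $P(s,A)^{-1}$. By (K3), $|\mu_\lambda|\le1/M$ for $\lambda\in(0,\infty]$, and
\begin{equation}\label{basic}
|s|^{2-r}\lambda^{r/2}/|P|\lesssim|\mu_\lambda|^{r/2}\le M^{-r/2}\qquad(0\le r\le2).
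\end{equation}
The function $\mu_\lambda$ need not decay along the line, but it does so on average. The proof uses the classical Kolmogorov--Smirnov argument for functions with positive real part; cf.\ \cite[Theorem 3.2]{Duren}.

\begin{lemma}\label{lem:gain}
For all $\lambda\in(0,\infty]$,
\[
\int|\mu_\lambda|^{1/2}|s|^{4\eta-1}\dw\lesssim M^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $\lambda<\infty$ and $\sigma\ge\gamma$. The quotient $P(s,\lambda)/P(s,0)$ is affine in $\lambda$, equals $1$ at $\lambda=0$, and vanishes for no $\lambda\ge0$. It therefore avoids $(-\infty,0]$. With principal branches,
\[
\log P=2\log s+\log(1+\eps s\hKo)+\log\bigl(P(s,\lambda)/P(s,0)\bigr)
\]
is an analytic logarithm of $P$. By (K1), its imaginary part is at most $5\pi/2$ in modulus. Hence $W=\mu_\lambda^{1/6}$ is bounded and analytic, and $\Re W\ge\cos(5\pi/12)|W|$.

On the real axis, (K1) and (K2) give $P\ge\delta\lambda\sigma^2\hKt(\sigma)\gtrsim\lambda\sigma^\beta$. For $S\ge1$, Poisson's formula now yields
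\[
\frac1S\int_{|\omega|\le S}|W|\dw\lesssim\frac1\pi\int\frac{S\,\Re W(\gamma+i\omega)}{S^2+\omega^2}\dw=\Re W(\gamma+S)\lesssim S^{-\beta/6}.
\]
Since $4\eta\le\beta/12$, summation over the dyadic ranges of $|s|\ge1$ gives $\int|W||s|^{4\eta-1}\dw\lesssim1$. It remains to use $|\mu_\lambda|^{1/2}\le M^{-1/3}|W|$. Fatou's lemma covers $\lambda=\infty$.
\end{proof}

We record three consequences. First, $-2\theta=4\eta-1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{g1}
\int|\mu_\lambda||h|\dw\lesssim M^{-1/6}\Bigl(\int|s|^{2\theta}|h|^2\dw\Bigr)^{1/2}\qquad(0<\lambda\le\infty).
\end{equation}
Second,
\begin{equation}\label{g2}
\int\Bigl(\frac{|s|^2\lambda^\rho}{|P|^2}+\frac{\lambda^{1+\rho}}{|P|^2}+\frac{\lambda^\rho}{|P|}\Bigr)\dw\lesssim M^{-1/3},
\end{equation}
because $|s^2/P|\lesssim1$ bounds each term by a multiple of $|\mu_\lambda|^\rho|s|^{2\eta-1}$. Third, $\mu_\lambda-\mu_\infty=-s^2(1+\eps s\hKo)\mu_\lambda\mu_\infty/\lambda$. With $\nu_\lambda=|\mu_\lambda|+|\mu_\infty|$, this gives
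\[
|\mu_\lambda-\mu_\infty|\lesssim\nu_\lambda\min\{1,|s|^3/\lambda\}\le\nu_\lambda|s|^{3\eta}\lambda^{-\eta},
\]
that is,
\begin{equation}\label{g3}
\lambda^{\rho/2}|\mu_\lambda-\mu_\infty|\lesssim\nu_\lambda|s|^{3\eta}\lambda^{(1-\rho)/2}.
\end{equation}
Since $V_{1-\rho}=H^{1-\rho}$ carries no boundary condition, \eqref{g3} lets us treat sources such as $\nabla u\cdot\nabla u_t$, which do not vanish on $\partial\Omega$. We set
\[
F=F'+F'',\qquad F'=\cH^1(L^2)\cap\cH^\theta(V_\rho),\qquad F''=\cH^1(L^2)\cap\cH^0(H^1).
\]

\begin{proposition}\label{prop:lin}
Let $j\in\{0,1\}$.
\begin{itemize}
\item[(i)] If $w=G_\tau f$ with $f\in\cH^0(V_j)$, then $\|w\|_{X_j}+M^{1/6}[w]_j\lesssim\|f\|_{\cH^0(V_j)}$.
\item[(ii)] If $w=G_\tau f$ with $f\in F$, then $\|w\|_{X_1}\lesssim M^{-1/6}\|f\|_F$.
\item[(iii)] If $w=G_\tau f$ with $\hat f=\chi(s)h$, where $\chi$ is analytic and $|\chi|\le1/|s|$ on $\sigma\ge\gamma$, then $\|w\|_{X_j}\lesssim\|h\|_{H^{j\rho}}$.
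\item[(iv)] If $\hat w=\eps\hKo P(s,A)^{-1}h$, then $\|w\|_{X_j}\lesssim\eps^{1/2}\|h\|_{V_{j+1}}$.
\end{itemize}
In each case, $w$ depends continuously on $\tau\in[0,\tau_M]$ in the indicated space.
\end{proposition}

\begin{proof}
(i) Plancherel's theorem and \eqref{basic} give $\|w\|_{\cH^{2-r}(V_{j+r})}\lesssim M^{-r/2}\|f\|$ for $0\le r\le2$. By \eqref{inv}, \eqref{g2}, and the Cauchy--Schwarz inequality in each mode,
\[
\|w\|_{\cC(V_{j+1+\rho})}+\|w_t\|_{\cC(V_{j+\rho})}\lesssim M^{-1/6}\|f\| .
\]
These bounds contain all the required norms; for $j=1$, note that $3-\theta\ge2+\rho$.

(ii) Applying (i) to $f_t\in\cH^0(V_0)$ bounds $[w_t]_0$. It remains to bound $Aw$ in $Z$. Its modes have the transforms $\mu_{\lambda_n}\hat f_n$. For $f\in F'$, the bound follows from $|\mu_\lambda|\le1/M$, \eqref{inv}, and \eqref{g1}. For $f\in F''$, we split
\begin{equation}\label{split}
A\hat w=\mu_\infty\hat f+\sum_n(\mu_{\lambda_n}-\mu_\infty)\hat f_ne_n .
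\end{equation}
Interpolation gives $F''\subset\cH^\theta(H^\rho)\cap\cH^\rho(V_{1-\rho})$, uniformly in $\gamma$. The multiplier $\mu_\infty$ is scalar, so \eqref{g1} with $h=\|\hat f\|_{H^\rho}$ handles the first term. By \eqref{g3} and $\theta+3\eta=\rho$, the sum is bounded in $\cH^\theta(V_\rho)\cap\cC(V_\rho)$ by a multiple of $M^{-1/6}\|f\|_{\cH^\rho(V_{1-\rho})}$. Here the supremum norm is again estimated by \eqref{g1}, with $h=|s|^{3\eta}\hat f_n$.

(iii) For $j=0$ this follows from (i). For $j=1$, put $\tilde h_n=\lambda_n^{(1-\rho)/2}|h_n|$, so that $\sum\tilde h_n^2\lesssim\|h\|_{H^\rho}^2$. With $\lambda=\lambda_n$,
\[
(|s|^2\lambda^{1/2}+|s|\lambda)|\hat w_n|\le\frac{|s|\lambda^{\rho/2}+\lambda^{(1+\rho)/2}}{|P|}\tilde h_n,\qquad
\lambda^{(1+\rho)/2}|s\hat w_n|\le\frac{\lambda^\rho}{|P|}\tilde h_n .
\]
Hence \eqref{g2} bounds $[w_t]_0$. For $Aw$ we use \eqref{split}. The first term is treated as before, because $\theta<\frac12$ implies $f\in\cH^\theta(H^\rho)$. By \eqref{g3}, the $V_\rho$ norm of the $n$th summand is at most $C\nu_\lambda|s|^{3\eta-1}\tilde h_n$. Lemma~\ref{lem:gain} bounds both $\int\nu_\lambda|s|^{3\eta-1}\dw$ and
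\[
\int|s|^{2\theta}\nu_\lambda^2|s|^{6\eta-2}\dw=\int\nu_\lambda^2|s|^{2\eta-1}\dw ,
\]
which gives the estimate in $Z$.

(iv) We have $|Q_\tau|\lesssim|s|^2$ and $\eps s^3\hKo/P=1-(s^2+\lambda Q_\tau)/P$. For $\lambda\ge\lambda_1$, it follows that
\[
|\eps s^2\hKo/P|\lesssim\min\{\eps,\lambda/|s|\},\qquad|\eps\hKo/P|\lesssim\eps/(|s|^2+\lambda).
\]
Squaring and integrating, we find
\[
\int(|s|^2+\lambda_n^{5/4})^2|\hat w_n|^2\dw\lesssim\eps\lambda_n|h_n|^2 .
\]
This is the asserted bound in $\cH^2(V_j)\cap\cH^0(V_{j+5/2})$. By \eqref{inv} and the Cauchy--Schwarz inequality, it also bounds $w$ in $\cC(V_{j+15/8})$ and $w_t$ in $\cC(V_{j+5/8})$. As $\rho\le\frac58$, we obtain all the norms listed in the proof of (i).

\emph{Continuity.} The bounds were obtained by summing estimates for single modes. Hence the series $\sum w_ne_n$ and, where it was used, the series in \eqref{split} converge uniformly in $\tau$ in the norms concerned. By dominated convergence, each scalar function $w_n$ is continuous in $\tau$ with values in $\cH^2$. It remains to check that, for fixed $\lambda\in(0,\infty]$ and $g\in\cH^\theta(H)$, the function with transform $\mu_\lambda\hat g$ is continuous in $\tau$ with values in $\cH^\theta(H)\cap\cC(H)$. For $g\in\cH^1(H)$ this follows from dominated convergence. The general case follows by density and \eqref{g1}.
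\end{proof}

\subsection{A variable leading coefficient}
Let $D_\tau=\partial_t^2G_\tau$. By \eqref{basic}, it is uniformly bounded on $\cH^0(V_j)$.

\begin{lemma}\label{lem:var}
Let $\fa\in C([0,T];H^{1+\rho})$ take its values in $I$, and let $b=(\fa-1)\mathbf 1_{(0,T)}$. For $j\in\{0,1\}$, the operator $\Id+bD_\tau$ has a causal inverse $S_\tau$ on $\cH^0(V_j)$, and $\|S_\tau\|\lesssim1$.
\end{lemma}

\begin{proof}
We first freeze the coefficient at $\fa_0=\fa(t_0)$. For $\sigma\ge\gamma_1$, consider
\[
L(s)=\fa_0+\eps s\hKo+s^{-2}Q_\tau(s)A:\ V_2\to V_0 .
\]
For $v\ne0$ we have $(Lv,v)=s^{-2}P_\tau(s,\lambda,m)\|v\|_{L^2}^2$, where $\lambda\ge0$ and $m\in I$ are the Rayleigh quotients of $A$ and $\fa_0$. Thus $\kappa\|v\|_{L^2}\le\|Lv\|_{L^2}$. Since $Q_\tau\ne0$, the operator $L(s)$ is Fredholm of index zero. It is therefore invertible, and its inverse is analytic in $s$.

If $Lv\in V_1$, we test with $Av$ and apply (K3) with $m=\int\fa_0|\nabla v|^2/\|\nabla v\|_{L^2}^2$ and $\lambda=\|Av\|_{L^2}^2/\|\nabla v\|_{L^2}^2$. This gives
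\[
\kappa\|\nabla v\|_{L^2}\le\|\nabla Lv\|_{L^2}+\|v\nabla\fa_0\|_{L^2}
\le\|\nabla Lv\|_{L^2}+\tfrac\kappa2\|\nabla v\|_{L^2}+C\|v\|_{L^2},
\]
because $\nabla\fa_0$ is bounded in $L^q$ with $q>3$. So $L(s)^{-1}$ is bounded on $V_j$, uniformly in $s$, $t_0$, and $\tau\le\tau_1$. Consequently, $\Id+(\fa_0-1)D_\tau$ has a causal inverse, with symbol $\Id-(\fa_0-1)L(s)^{-1}$. This inverse and $D_\tau$ are uniformly bounded on the unweighted space $L^2(0,T;V_j)$, on which they do not depend on $\gamma$.

Now divide $[0,T]$ into short intervals, on each of which $\fa$ oscillates little in $H^{1+\rho}$. With respect to this partition, $\Id+bD_\tau$ is block lower triangular. Each diagonal block is a small perturbation of the corresponding block of a frozen operator. The latter block is inverted by the same block of the causal inverse just found. A Neumann series and forward substitution give a causal inverse $S_\tau$ on $L^2(0,T;V_j)$, with a bound $C$ independent of $\tau$.

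By causality, $\int_0^t\|S_\tau f\|_{V_j}^2\le C^2\int_0^t\|f\|_{V_j}^2$ for all $t\le T$. On $(0,T)$, the weight $e^{-2\gamma t}$ is a positive superposition of indicator functions of such intervals. So the bound $C$ also holds in every weighted norm. Finally, we set $S_\tau f=f$ for $t>T$.
\end{proof}

\section{Uniform well-posedness and the strong singular limit}\label{sec:nonlinear}
\subsection{Linearization around a non-degenerate function}
The derivative $R'(v)w$ is bilinear and symmetric. For $j=0$ and $j=1$, respectively, it equals
\begin{gather*}
-2k_1(vw_{tt}+wv_{tt})+2c^2k_2(vAw+wAv)-4k_3v_tw_t,\\
-2k_1(v_tw_{tt}+w_tv_{tt})+2c^2k_2(v_tAw+w_tAv)-2k_3(\nabla v\cdot\nabla w_t+\nabla w\cdot\nabla v_t).
\end{gather*}
We extend $v\in Y_j(T)$ to $\R$ by reflection and cut-off, and put $b=(\fa(v)-1)\mathbf 1_{(0,T)}$. The first term of $R'(v)w$ is $(1-\fa(v))w_{tt}$. We replace it by $-bw_{tt}$, which changes nothing on $(0,T)$.

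\begin{lemma}\label{lem:prod}
For $v\in Y_j(T)$ we have $R'(v)=-b\partial_t^2+B_1+B_2$ on $X_j$. The operators $B_1$ and $B_2$ are causal, $B_2=0$ if $j=0$, and
\[
\|B_1w\|_{\cH^0(V_j)}\lesssim\|v\|_{Y_j(T)}[w]_j,\qquad\|B_2w\|_F\lesssim\|v\|_{Y_1(T)}\|w\|_{X_1}.
\]
\end{lemma}

\begin{proof}
In each product below, the first space is that of the factor containing $v$ and the second that of the factor containing $w$.

Let $j=0$. The terms $wv_{tt}$ and $wAv$ lie in $L^2(L^2)\cdot\cC(L^\infty)$, and $vAw$ lies in $L^\infty(L^\infty)\cdot\cH^0(L^2)$. Since $v_t\in H^1(V_0)\cap L^2(V_1)\subset L^\infty(V_{1/2})$, the term $v_tw_t$ lies in $L^\infty(L^3)\cdot\cH^0(L^6)$. All these products are bounded in $\cH^0(L^2)$.

Let $j=1$. We take $B_1w=-2k_1w_tv_{tt}$, which lies in $L^2(V_1)\cdot\cC(V_{1+\rho})\subset\cH^0(V_1)$. The remaining four terms form $B_2w$. Their time derivatives consist of
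\begin{alignat*}{2}
v_{tt}Aw&\in L^2(L^6)\cdot\cC(L^3),\qquad&v_tAw_t,\ \nabla v\cdot\nabla w_{tt}&\in L^\infty(L^\infty)\cdot\cH^0(L^2),\\
w_{tt}Av,\ \nabla v_t\cdot\nabla w_t&\in L^\infty(L^3)\cdot\cH^0(L^6),\qquad&w_tAv_t,\ \nabla w\cdot\nabla v_{tt}&\in L^2(L^2)\cdot\cC(L^\infty).
\end{alignat*}
Hence all four terms are bounded in $\cH^1(L^2)$. The two gradient terms lie in $L^\infty(H^{1+\rho})\cdot\cH^0(H^1)$ and $L^2(H^1)\cdot\cC(H^{1+\rho})$, so they are bounded in $F''$.

For $v_tAw$ and $w_tAv$, note that $2-\theta\ge1+\rho$. By interpolation, $v_t$ and $e^{-\gamma t}w_t$ belong to $(L^\infty\cap H^\theta)(\R;V_{1+\rho})$. By definition, $Av$ and $e^{-\gamma t}Aw$ belong to $(L^\infty\cap H^\theta)(\R;H^\rho)$. The $\cH^\theta$ norm of $f$ is equivalent, uniformly in $\gamma$, to $\gamma^\theta\|e^{-\gamma t}f\|_{L^2}+|e^{-\gamma t}f|_\theta$, where $|\cdot|_\theta$ is the Gagliardo seminorm in time. Now $V_{1+\rho}\cdot H^\rho\subset V_\rho$ and
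\[
|gh|_\theta\lesssim\|g\|_{L^\infty}|h|_\theta+|g|_\theta\|h\|_{L^\infty}
\]
bound both terms in $\cH^\theta(V_\rho)$, and hence in $F'$.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $v\in Y_j(T)$ be non-degenerate, and let $I$ contain the range of $\fa(v)$. If $M$ is large enough, then $\Id-G_\tau R'(v)$ has a causal inverse on $X_j$, bounded uniformly in $\tau\in[0,\tau_M]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:var} and Proposition~\ref{prop:lin}(i), the operator $J=\Id-G_\tau S_\tau b\partial_t^2$ is uniformly bounded on $X_j$. It is the inverse of $\Id+G_\tau b\partial_t^2$, and $JG_\tau=G_\tau S_\tau$ on $\cH^0(V_j)$. Therefore
\[
\Id-G_\tau R'(v)=J^{-1}(\Id-K),\qquad K=G_\tau S_\tau B_1+JG_\tau B_2 .
\]
Proposition~\ref{prop:lin} and Lemma~\ref{lem:prod} give
\[
\|Kw\|_{X_j}\lesssim[w]_j+M^{-1/6}\|w\|_{X_j},\qquad[Kw]_j\lesssim M^{-1/6}\|w\|_{X_j}.
\]
Thus $\|K\|\lesssim1$ and $\|K^2\|\lesssim M^{-1/6}$. For large $M$, the Neumann series of $K$ converges uniformly in $\tau$, and all its terms are causal.
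\end{proof}

\subsection{Uniform well-posedness with both types of nonlinearity}
Put $\ell=u_0+tu_1$, and define $d_\tau$ by
\[
\hat d_\tau=P(s,A)^{-1}\bigl(\widehat{R(\ell)}-c^2A\hat\ell-\eps c^2s^{-1}\hKo Au_1+\eps\hKo u_2\bigr).
\]
The functions $R(\ell)$ and $A\ell$ are polynomials in $t$ with coefficients in $H^{j\rho}$. By Proposition~\ref{prop:lin}(iii) and (iv), $d_\tau\in X_j$ is continuous in $\tau$, and
\begin{equation}\label{dbound}
\|d_\tau\|_{X_j}\lesssim E_\tau+E_\tau^2,\qquad E_\tau=\|u_0\|_{U_j}+\|u_1\|_{U_j}+\tau^{a/2}\|u_2\|_{V_{j+1}} .
\end{equation}
For the same reason, $d_\tau$ is locally Lipschitz in $(u_0,u_1,\tau^{a/2}u_2)$, uniformly in $\tau$.

We have $R(\ell+w)=R(\ell)+R'(\ell+\frac w2)w$. Hence $u=\ell+w$ is a solution on $(0,t)$ if and only if
\begin{equation}\label{Phi}
\Phi_\tau(w):=w-d_\tau-G_\tau R'(\ell+\tfrac w2)w=0\quad\text{in }X_j(t).
\end{equation}
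To see this, integrate \eqref{int} twice more. The linear part acting on $w_n$ becomes $\pi_n*w_n$, where $\pi_n$ is the measure with transform $s^{-3}P(s,\lambda_n)$. The resulting equation is $\pi_n*\Phi_\tau(w)_n=0$ on $(0,t)$. Convolution with $\pi_n$ is injective on $L^2(0,t)$, because the causal operator with symbol $s^2/P$ maps $\pi_n*y$ to $1*y$.

\begin{lemma}\label{lem:newton}
Let $v\in Y_j(T)$ be non-degenerate, and fix $M$ as in Proposition~\ref{prop:inv}. There are $r,C>0$ such that the following holds for all $\tau\le\tau_M$, $t\in(0,T]$, and data \eqref{dataspace}. If $w^*\in X_j(T)$ satisfies
\[
\|\ell+w^*-v\|_{Y_j(T)}\le r,\qquad\|\Phi_\tau(w^*)\|_t\le r,
\]
then \eqref{eq}, \eqref{data} has exactly one solution $u\in Y_j(t)$. It is non-degenerate, and $\|u-\ell-w^*\|_t\le C\|\Phi_\tau(w^*)\|_t$.
\end{lemma}

\begin{proof}
The weight $\gamma$ is now fixed. By Proposition~\ref{prop:lin}, Lemma~\ref{lem:prod}, and causality, there is a constant $C_1$, independent of $t$ and $\tau$, such that
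\[
\|G_\tau R'(y)h\|_t\le C_1\|y\|_{Y_j(T)}\|h\|_t,\qquad\|G_\tau R'(h')h\|_t\le C_1\|h'\|_t\|h\|_t
\]
for $y\in Y_j(T)$ and $h,h'\in X_j(t)$. For small $r$, Proposition~\ref{prop:inv} then shows that $\Lambda=\Id-G_\tau R'(\ell+w^*)$ is invertible on every $X_j(t)$, with $\|\Lambda^{-1}\|\le C_2$. The equation $\Phi_\tau(w^*+h)=0$ reads
\[
h=\Lambda^{-1}\bigl(-\Phi_\tau(w^*)+\tfrac12G_\tau R'(h)h\bigr).
\]
For small $r$, the right-hand side is a contraction of the ball of radius $2C_2\|\Phi_\tau(w^*)\|_t$ in $X_j(t)$. This gives the solution $u$ and the estimate. Since $|\fa(u)-\fa(v)|\le Cr$ on $\overline\Omega\times[0,t]$, the solution is non-degenerate if $r$ is small.

Let $u+h\in Y_j(t)$ be any other solution. Then $(\Id-G_\tau R'(u))h=\frac12G_\tau R'(h)h$. For small $r$, the operator on the left has a uniformly bounded inverse on each $X_j(t')$ with $t'\le t$. Hence $\|h\|_{t'}\le C\|h\|_{t'}^2$. Let $t_0$ be the largest time up to which $h$ vanishes. If $t_0<t$, then $\|h\|_{t'}\to0$ as $t'\searrow t_0$, by \eqref{shift}. This forces $\|h\|_{t'}=0$ for some $t'>t_0$, a contradiction.
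\end{proof}

\begin{theorem}\label{thm:wp}
Let the kernels be admissible, let the nonlinearity be of type \textup{(WB)} or \textup{(KB)}, and let the data satisfy \eqref{dataspace}.
\begin{itemize}
\item[(a)] Assume that $\fa>0$ on $\overline\Omega$ at $t=0$. Then there are $T_0,\tau_0>0$ such that, for every $\tau\in[0,\tau_0]$, problem \eqref{eq}, \eqref{data} has a unique solution $u^\tau\in Y_j(T_0)$. These solutions are non-degenerate and bounded in $Y_j(T_0)$ uniformly in $\tau$.
\item[(b)] For every $T>0$ there are $r,C,\tau_0>0$ with the following property. If $\tau\in[0,\tau_0]$ and $E_\tau\le r$, the problem has a unique solution in $Y_j(T)$. It is non-degenerate, and $\|u^\tau\|_{Y_j(T)}\le CE_\tau$.
\end{itemize}
If the kernels are fully admissible, one can take $\tau_0=\bar\tau$ in both statements.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:newton} with $w^*=0$, so that $\Phi_\tau(w^*)=-d_\tau$, and set $\tau_0=\tau_M$. For (a), take $v=\ell$ on an interval on which $\ell$ is non-degenerate. The set $\{d_\tau:0\le\tau\le\tau_0\}$ is compact in $X_j$. By \eqref{shift}, $\|d_\tau\|_{T_0}$ is small, uniformly in $\tau$, when $T_0$ is small. For (b), take $v=0$ and use \eqref{dbound}.
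\end{proof}

\subsection{Strong singular limit}
By Theorem~\ref{thm:wp}(a) with $\tau=0$, the limiting problem has a non-degenerate solution on some interval. The next result applies on every such interval, however long.

\begin{theorem}\label{thm:limit}
Let the kernels be admissible, let the nonlinearity be of type \textup{(WB)} or \textup{(KB)}, and let the data satisfy \eqref{dataspace}. Let $u\in Y_j(T)$ be a non-degenerate solution of \eqref{eq0} with data $(u_0,u_1)$.
\begin{itemize}
\item[(a)] For all sufficiently small $\tau$, problem \eqref{eq}, \eqref{data} has a unique solution $u^\tau\in Y_j(T)$. It is non-degenerate, and
\[
u^\tau\to u\quad\text{strongly in }Y_j(T)\text{ as }\tau\searrow0 .
\]
The same holds for $\tau$-dependent data with $(u_0^\tau,u_1^\tau,\tau^{a/2}u_2^\tau)\to(u_0,u_1,0)$ in $U_j\times U_j\times V_{j+1}$.
\item[(b)] For fixed data, there is $C>0$ such that, for all sufficiently small $\tau$,
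\[
C^{-1}\tau^a\,\|1*\Ko*(z-z_0)\|_{L^2(0,T;V_{-2})}\le\|u^\tau-u\|_{H^1(\Omega\times(0,T))}\le C\tau^a ,
\]
where $z=u_{tt}+c^2Au$. In particular, the order $\tau^a$ is exact unless $\Ko*(z-z_0)=0$ on $(0,T)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We use Lemma~\ref{lem:newton} with $v=u$ and $w^*=u-\ell$. Since $\Phi_0(w^*)=0$,
\[
\Phi_\tau(w^*)=d_0-d_\tau+(G_0-G_\tau)R'(\ell+\tfrac12w^*)w^* .
\]
By Lemma~\ref{lem:prod}, $G_0-G_\tau$ acts here on a fixed element of $\cH^0(V_0)$ if $j=0$, and of $\cH^0(V_1)+F$ if $j=1$. The continuity statement in Proposition~\ref{prop:lin} gives $\|\Phi_\tau(w^*)\|_T\to0$, and the claim follows. For $\tau$-dependent data we keep the same $w^*$. Then $\ell$ and $\Phi_\tau(w^*)$ change by $o(1)$ in $Y_j(T)$ and $X_j(T)$, respectively, and the conclusion is the same.

(b) Put $w=u^\tau-u$, $v=\frac12(u^\tau+u)$, and $b=\fa(u)-1$. Then
\[
R(u^\tau)-R(u)=R'(v)w=(-bw_t+f_1)_t+f_2 .
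\]
Here, for $j=0$,
\[
f_1=(\fa(u)-\fa(v))w_t,\qquad f_2=(2k_1-4k_3)v_tw_t-2k_1wv_{tt}+2c^2k_2(vAw+wAv),
\]
and for $j=1$,
\[
f_1=(\fa(u)-\fa(v))w_t-2k_3\nabla v\cdot\nabla w,\qquad f_2=2c^2k_2(v_tAw+w_tAv).
\]
Let $M$ be free again, with $\gamma=\gamma_M$. Write $\|f\|_{(r)}=\|e^{-\gamma t}f\|_{L^2(0,T;V_r)}$, and set $p=\|w_t\|_{(0)}$ and $q=\|w\|_{(1)}$. Differentiating $e^{-2\gamma t}\|w\|_{V_{1/2}}^2$ shows that this quantity is at most $2pq$ on $[0,T]$.

By (a), $v$ is bounded in $Y_j(T)$ and $\fa(v)\to\fa(u)$ uniformly. The coefficient of $Aw$ in $f_2$ is a bounded multiplier on $V_{-1}$. Every other term of $f_2$ is the product of an $L^\infty(L^3)$ function and an $L^2(L^2)$ function, and $L^{6/5}\subset V_{-1}$. Hence
\begin{equation}\label{f12}
\|f_1\|_{(0)}\lesssim o(1)\,p+q,\qquad\|f_2\|_{(-1)}\lesssim p+q ,
\end{equation}
where $o(1)$ refers to $\tau\searrow0$. Subtracting the two equations \eqref{int} gives
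\begin{equation}\label{diff}
\eps\Ko*(w_{tt}+c^2Aw)+w_t+c^2\,1*Aw+\delta\Kt*Aw_t=g-bw_t+1*f_2,
\end{equation}
with $g=f_1-\eps\Ko*(z-z_0)$. Therefore, on $(0,T)$,
\[
w=\partial_tG_\tau(g-bw_t)+G_\tau f_2,\qquad(\Id+D_\tau b)w_t=D_\tau g+\partial_tG_\tau f_2 .
\]
By Lemma~\ref{lem:var}, $\Id+D_\tau b$ has the uniformly bounded inverse $\Id-D_\tau S_\tau b$. Using \eqref{basic}, causality, and \eqref{f12}, we arrive at
\[
p\lesssim\eps+o(1)\,p+q+M^{-1/2}(p+q),\qquad q\lesssim M^{-1/2}(\eps+p+q).
\]
We fix $M$ large and then take $\tau$ small. This gives $p+q\lesssim\eps$, which is the upper bound.

For the lower bound, integrate \eqref{diff} once in time. By \eqref{f12}, every resulting term other than $\eps\,1*\Ko*(z-z_0)$ is bounded in $L^2(0,T;V_{-2})$ by $C(p+q)$.
\end{proof}

\begin{remark}[The form of the damping term]
For $\Kt=g_{\alpha_2}$ with $\alpha_2\ge1$, the damping is often written as $-\delta g_{\alpha_2-1}*\Delta u_t$. This differs from the term in \eqref{eq} by a source $\delta\Kt(t)\Delta u_1$. Since $|\hKt|\le1/|s|$ for $\sigma\ge1$, Proposition~\ref{prop:lin}(iii) allows us to include this source in $d_\tau$. It cancels in \eqref{diff}. Theorems~\ref{thm:wp} and~\ref{thm:limit} thus hold for that form of the equations too.
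\end{remark}

\section{Ill-posedness outside the admissible class}\label{sec:ill}
One might hope that dissipativity alone is enough for the preceding theorems. We show that it is not, and that the range in Proposition~\ref{prop:Abel} is optimal.

\begin{theorem}\label{thm:ill}
Let $k_1=k_2=k_3=0$ and $\tau>0$. Suppose that either
\begin{itemize}
\item[(a)] $(\Ko,\Kt)=(g_{\alpha_1},g_{\alpha_2})$ with $0\le\alpha_1<1$ and $1+\alpha_1<\alpha_2<2$, or
\item[(b)] $\Ko=g_{1/2}$ and $\Kt(t)=\sum_{k\ge1}2^{-k}\cos(\omega_kt)$, where $\omega_k=2^{2^k}$.
\end{itemize}
Then there is an arbitrarily small $u_0\in\bigcap_rV_r$ such that the problem with data $(u_0,0,0)$ has no solution in $Y_0(T)\supset Y_1(T)$ for any $T>0$.
\end{theorem}

The kernels in (b) are dissipative, since $\Re\,s/(s^2+\omega_k^2)\ge0$ for $\sigma>0$. By Corollary~\ref{cor:examples}, the same $\Kt$ forms a fully admissible pair with $\delta_0$. The relation between the kernels is thus irrelevant for monotone convex kernels, but it does matter for oscillating ones.

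\begin{proof}
\emph{Step 1: Reduction to zeros of the symbol.} Suppose that, for some $\vartheta>0$ and infinitely many $n$, the function $P(\cdot,\lambda_n)$ has a zero $s_n$ with
\begin{equation}\label{zeros}
\Re s_n\ge\lambda_n^\vartheta,\qquad|s_n|\le\lambda_n .
\end{equation}
Let $u_0$ be any nonzero multiple of $\sum_n\exp(-\lambda_n^{\vartheta/2})e_n$. By Weyl's law, it belongs to every $V_r$. Assume that $u\in Y_0(T)$ is a solution, and define
\[
y_n=-\frac{(u-u_0,e_n)}{c^2\lambda_n(u_0,e_n)}\,\mathbf 1_{(0,T)} .
\]
Then $\lambda_n\|y_n\|_{L^1}\le C\exp(\lambda_n^{\vartheta/2})$. Let $\pi_n$ be the measure with transform $s^{-3}P(s,\lambda_n)$. Integrating \eqref{int} twice shows that $r_n=\pi_n*y_n-t^3/6$ vanishes on $(0,T)$. With $\gamma=\gamma_0+1$, the total variation of $e^{-\gamma t}\pi_n$ is at most $C\lambda_n$. Since $\hat r_n(s_n)=-s_n^{-4}$, we obtain for large $n$ in the subsequence
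\[
\lambda_n^{-4}\le|\hat r_n(s_n)|\le e^{-(\Re s_n-\gamma)T}\|e^{-\gamma t}r_n\|_{L^1}\le C\exp\bigl(-T\lambda_n^\vartheta+\lambda_n^{\vartheta/2}\bigr).
\]
This is impossible. It remains to find zeros satisfying \eqref{zeros}.

\emph{Step 2: Case \textup{(a)}.} Put $p=1-\alpha_1$ and $q=2-\alpha_2$, so that $0<q<p\le1$ and
\[
P=(1+\eps s^p)(s^2+c^2\lambda)+\delta\lambda s^q .
\]
Let $\omega=c\sqrt\lambda$ and $s=i\omega+\omega^{1+q-p}\xi$. As $\lambda\to\infty$,
\[
\omega^{-2-q}P\to2\eps\,i^{1+p}\xi+\delta c^{-2}i^q ,
\]
locally uniformly in $\Re\xi>0$. The limit vanishes at $\xi=\delta\,i^{1+q-p}/(2\eps c^2)$. This point has positive real part, because $0<1+q-p<1$. Hurwitz's theorem gives \eqref{zeros} for any $\vartheta\in(0,(1+q-p)/2)$.

\emph{Step 3: Case \textup{(b)}.} Let $a_k=2^{-k}$, $b_k=\sum_{l<k}a_l$, and $\tilde\omega_k=\omega_k(b_k/b_{k+1})^{1/2}$. Then $b_k\to1$ and $\tilde\omega_k/\omega_k\to1$. Consider
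\[
s=i\tilde\omega_k+a_k\omega_k^{1/2}\xi,
\]
with $\xi$ in a compact subset of $\Re\xi>0$. We have $s^2\hKt=\sum_la_ls^3/(s^2+\omega_l^2)$. Since $\omega_{l+1}=\omega_l^2$, the terms with $l<k$ add up to $b_ks+O(1)$, and those with $l>k$ add up to $O(1/\omega_k)$. Hence
\[
s^2\hKt=b_{k+1}\,s\,\frac{s^2+\tilde\omega_k^2}{s^2+\omega_k^2}+O(1).
\]
Moreover,
\[
s^2+\tilde\omega_k^2=2ia_k\omega_k^{3/2}\xi\,(1+o(1)),\qquad s^2+\omega_k^2=a_k\omega_k^2\,(1+o(1)),
\]
so that $\omega_k^{-1/2}s^2\hKt\to-2\xi$. By Weyl's law, for every large $k$ there is an eigenvalue $\lambda\in[\omega_k^4,\omega_k^5]$. For this eigenvalue, $P/\lambda=Q_\tau+O(\omega_k^{-3/2})$, and therefore
\[
\lambda^{-1}\omega_k^{-1/2}P\to\eps c^2e^{i\pi/4}-2\delta\xi
\]
locally uniformly. The limit has a zero with positive real part. For large $k$, Hurwitz's theorem provides a zero of $P(\cdot,\lambda)$ with $\Re s\ge\omega_k^{1/3}\ge\lambda^{1/15}$ and $|s|\le2\omega_k\le\lambda$. This is \eqref{zeros}.
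\end{proof}

\end{document}
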